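\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{A counterexample to the Lip-norm property\\
on a group of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated torsion group of intermediate growth
and a word length on it for which Connes' metric on the state space of
the reduced group $C^*$-algebra takes the value $+\infty$. In particular,
this word length does not define a compact quantum metric space.
The ball of radius $n$ has at most $\exp(Cn^{0.96})$ elements.

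Hence the theorem of Christ and Rieffel on groups of polynomial growth
does not extend to groups of subexponential growth.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $G$ be a group with a finite symmetric generating set $S$. Denote
the word length by $|g|$, and put $B(n)=\{g:|g|\le n\}$. Let $\lambda$
be the left regular representation on $\ell^2(G)$, and let $D$ be the
operator of multiplication by the word length. For a finitely supported
function $f$ on $G$, set
\[
 L(f)=\bigl\|[D,\lambda(f)]\bigr\|.
\]
Following Connes~\cite{Connes}, the distance between two states of
$C_r^*(G)$ is
\[
 \rho(\varphi,\psi)
 =\sup\{|\varphi(\lambda(f))-\psi(\lambda(f))|:L(f)\le1\}\in[0,\infty].
\]
If $\rho$ induces the weak-$*$ topology, then $L$ is called a
{\it Lip-norm}, and $(C^*_r(G),L)$ is a {\it compact quantum metric space}.
This happens exactly when $\rho$ has finite diameter and the set
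\begin{equation}\label{eq:unit-ball}
 \mathcal B=\{\lambda(f):\|\lambda(f)\|\le1,\ L(f)\le1\}
\end{equation}
is totally bounded in norm. Rieffel asked for which groups and word
lengths these two conditions hold \cite[Questions 2.6 and 2.7]{Rieffel}.

He proved that both hold on $\Z^d$, and Ozawa and
Rieffel~\cite{OzawaRieffel} proved the same on hyperbolic groups.
Christ and Rieffel \cite[Theorem 1.4]{ChristRieffel} showed that $L$ is
a Lip-norm for every word length on a group of polynomial growth, and
left other classes of groups as an open problem. Their proof uses
nothing about the group except the doubling of balls. For recent
positive results on direct products, see Austad and Kyed~\cite{AustadKyed}.

The first counterexamples are due to Klisse~\cite{Klisse}, who showed
that $L$ is not a Lip-norm on $(\Z/2\Z)\wr F_d$, where $F_d$ is free of
rank $d\ge2$. These groups have exponential growth.

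This leaves the question whether subexponential growth is enough for the
Lip-norm property, or at least for finite diameter. Chen and
Wang~\cite{ChenWang} obtained quantum metrics for the first Grigorchuk
group, but they use seminorms of Gevrey type in place of $L$. We show
that the answer for $L$ is negative in both respects.

\subsection{Main results}
A group of subexponential growth is amenable. Its reduced $C^*$-algebra
therefore has two distinguished states, the trace and the trivial
character:
\[
 \tau(\lambda(f))=f(1),\qquad \varepsilon(\lambda(f))=\sum_{g\in G}f(g).
\]

\begin{maintheorem}[Infinite diameter]\label{thm:diameter}
There is a residually finite torsion group $G$ of intermediate growth,
with a finite symmetric generating set $S$, such that
\[
 |B(n)|\le\exp(Cn^{0.96})\quad(n\ge1)
 \qquad\text{and}\qquad
 \rho(\tau,\varepsilon)=\infty .
\]
In particular, $L$ is not a Lip-norm.
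\end{maintheorem}

The compactness condition fails for the same group.

\begin{maintheorem}[Failure of compactness]\label{thm:compactness}
For $G$ and $S$ as in Theorem~\ref{thm:diameter}, there is a sequence
of finitely supported symmetric probability measures $\mu_k$ on $G$ with
\[
 \|\mu_k\|_2\longrightarrow0,\qquad L(\mu_k)\longrightarrow0.
\]
Consequently, the set $\mathcal B$ in \eqref{eq:unit-ball} is not
totally bounded.
\end{maintheorem}

We know of no earlier word length of subexponential growth for which
either condition fails. The group and the generating set are explicit;
see Section~\ref{sec:group}. We do not treat all generating sets of $G$,
and we return to this point in Section~\ref{sec:remarks}.

\subsection{Common mechanism}
The starting point is Fujiwara's counterexample to the Hardy--Littlewood
maximal inequality on the lamplighter group~\cite{Fujiwara}. With the
switch--walk--switch metric, a path can set every lamp that it passes at
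no extra cost. A whole layer of lamp configurations then lies in one
ball, and the counterexample comes from stacking many layers along a
height function.

We use this idea to estimate commutators. If a layer $Kg$ lies in the
ball of radius $|g|$, then no element of $K$ increases the length of $g$.
We stack many layers in such a way that, for each $g$, only two of them
contribute significantly.

\begin{lemma}[Mechanism for small commutators]\label{lem:mechanism}
Let $K_1,\dots,K_J$ be subgroups of $G$ of the same finite order $q$,
and let $\kappa,\kappa'\ge0$. Suppose that every pair $(g,i)$, with
$g\in G$ and $1\le i\le J$, has one of the following three types.
\begin{enumerate}
\item[\rm(i)] \emph{Free:} $|tg|\le|g|$ for all $t\in K_i$.
\item[\rm(ii)] \emph{Boundary:} $|tg|\le|g|+\kappa$ for all $t\in K_i$.
For each $g$, at most two indices $i$ have this type.
\item[\rm(iii)] \emph{Empty:} $|tg|\le|g|+\kappa'$ for all $t\in K_i$.
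For each $i$, every right coset of $K_i$ has at most one element of
this type.
\end{enumerate}
Let $\mu$ be the average of the uniform probability measures on
$K_1,\dots,K_J$. Then
\[
 \|\mu\|_2\le q^{-1/2},\qquad
 L(\mu)\le 2\kappa\sqrt{2/J}+2\kappa'q^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. Since $\mu$ is symmetric,
$[D,\lambda(\mu)]=T-T^*$, where $T$ has the matrix
\[
 T(g',g)=\mu(g'g^{-1})\max\{|g'|-|g|,0\}.
\]
Let $p_i$ be the orthogonal projection that averages over the cosets
$K_ig$. Let $\chi_i$ and $\chi_i'$ be multiplication by the indicators
of the sets of $g$ for which $(g,i)$ has type (ii) and type (iii),
respectively. Entry by entry,
\[
 0\le T\le\frac\kappa J\sum_ip_i\chi_i+\frac{\kappa'}J\sum_ip_i\chi_i'.
\]
For $\phi\in\ell^2(G)$, condition (ii) gives
\[
 \Bigl\|\sum_ip_i\chi_i\phi\Bigr\|
 \le\sqrt J\Bigl(\sum_i\|\chi_i\phi\|^2\Bigr)^{1/2}
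 \le\sqrt{2J}\,\|\phi\|.
\]
Condition (iii) gives $\|p_i\chi_i'\|\le q^{-1/2}$. The norm is monotone
on matrices with nonnegative entries, so the lemma follows.
\end{proof}

A group of subexponential growth cannot contain a lamplighter group,
but it can contain larger and larger finite lamplighter groups that are
slower and slower to operate. The difficulty is that finitely many
switches have to serve all of them. Each use of a switch changes a lamp
at every scale, while type (i) requires that lamps at one scale be
changed alone and at exactly zero cost.

We separate the scales by two devices. First, two uses of a switch, on
either side of a suitable letter, cancel at all later scales but not at
the current one. Second, a path can make progress at the next scale only
by passing through a long corridor. This forces it to pass every lamp
of the current scale, so any unwanted change there can be undone.

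The control of growth follows known lines. Contraction of sections goes
back to Grigorchuk~\cite{Grigorchuk}, and was applied to groups with lamps
by Bartholdi and Erschler~\cite{BartholdiErschler}. Finite groups were
inserted at sparse scales by Kassabov and Pak~\cite{KassabovPak}. Actions
on labelled segments, and the counting of passages through them, are used
by Nekrashevych~\cite{Nekrashevych} and by Bartholdi, Nekrashevych, and
Zheng~\cite{BNZ}. We prove all the estimates that we need.

Section~\ref{sec:group} defines the group, and Section~\ref{sec:growth}
bounds its growth. Section~\ref{sec:layers} constructs the layers and
proves both theorems.

\section{The group}\label{sec:group}

\subsection{Segments and sections}
Let $V=\{1,b,c,d\}$ be the Klein four-group, and let
\[
 \Gamma=\langle a\mid a^2\rangle*V,\qquad \Sigma=\{1,a,b,c,d\}.
\]
A {\it walk} is a sequence $\gamma_0,\dots,\gamma_n$ in $\Gamma$ with
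$\gamma_{i-1}^{-1}\gamma_i\in\Sigma$ for all $i$. The reverse of a walk
is a walk.

Removing a vertex $\delta$ from the Cayley graph of $\Gamma$ leaves two
components. One contains $\delta a$, and the other contains
$\delta b,\delta c,\delta d$. We say that $\delta$ {\it separates} two
elements if they lie in different components. Any two elements are joined
by a {\it reduced walk}, whose steps alternate between $a$ and
$V\setminus\{1\}$. Each interior vertex of a reduced walk separates its
endpoints.

Put $\mathcal K=\{1!,2!,3!,\dots\}$, and for $k\ge0$ define
\begin{equation}\label{eq:N}
 N_k=\begin{cases}15k\cdot3^{5k},&k\in\mathcal K,\\ 1,&k\notin\mathcal K.\end{cases}
\end{equation}
The $k$th {\it segment} is
\[
 X_k=\{0,1,\dots,r_k\},\qquad r_k=2N_k+8.
\]
Give the pair $\{1,2\}$ the label $b$, the pair $\{3,4\}$ the label $c$,
and each of the pairs $\{5,6\},\dots,\{r_k-1,r_k\}$ the label $d$.
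The part $\{5,\dots,r_k\}$ is the {\it corridor}.

The group $\Gamma$ acts on $X_k$ on the right as follows. The element
$a$ interchanges $2i$ and $2i+1$ for $0\le2i<r_k$, and fixes $r_k$.
An element $v\in V$ fixes $0$. It interchanges the two points of a pair
with label $e$ if $v\notin\{1,e\}$, and fixes them otherwise.

We lift this action to $X_k\times\Gamma$ by
\[
 (0,\delta)v=(0,\delta v),\qquad (r_k,\delta)a=(r_k,\delta a),
\]
and by $(z,\delta)s=(zs,\delta)$ in all other cases with $s\in\Sigma$.
The formula $(z,1)\gamma=(z\gamma,\gamma|_z)$ defines the {\it section}
$\gamma|_z\in\Gamma$. It satisfies
\begin{equation}\label{eq:cocycle}
 (\gamma\gamma')|_z=\gamma|_z\,\gamma'|_{z\gamma}.
\end{equation}

Set
\[
 Y_k=X_0\times\dots\times X_{k-1},\qquad P_k=|Y_k|=\prod_{j<k}(2N_j+9).
\]
Here $Y_0$ is a single point, at which the section of $\gamma$ is
$\gamma$. The action and the sections on $Y_{k+1}=Y_k\times X_k$ are
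defined by
\[
 (\xi,z)\gamma=\bigl(\xi\gamma,\,z(\gamma|_\xi)\bigr),\qquad
 \gamma|_{(\xi,z)}=(\gamma|_\xi)|_z .
\]
They again satisfy \eqref{eq:cocycle}. Sections of elements of $\Sigma$
lie in $\Sigma$, so the sections of a walk at a fixed point form a walk.

There are $O(\log k)$ elements of $\mathcal K$ below $k$. Their sum is at
most $k+o(k)$, and it is $o(k)$ when $k\in\mathcal K$. Since
$11\cdot3^5=2673$, we obtain
\begin{equation}\label{eq:P}
 P_k\le2673^{k+o(k)}\quad(k\ge1),\qquad
 P_k\le11^{k+o(k)}\quad(k\in\mathcal K).
\end{equation}

\subsection{Lamps and heights}
Let $\Gamma$ act on $\Z$ on the left by
\[
 a\cdot j=1-j,\qquad b\cdot j=c\cdot j=-j,\qquad d\cdot j=j.
\]
Write $\gamma\cdot j=h(\gamma)+\sigma(\gamma)j$, where
$\sigma(\gamma)=\pm1$. We call $h(\gamma)$ the {\it height} of $\gamma$.
Along a walk, the pair $(h,\sigma)$ changes by the rules
\begin{equation}\label{eq:rules}
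 a:(h,\sigma)\mapsto(h+\sigma,-\sigma),\qquad
 b,c:(h,\sigma)\mapsto(h,-\sigma),
\end{equation}
and the steps $1$ and $d$ leave it unchanged.

All modules are left $\F_3[\Gamma]$-modules. The {\it lamp module}
$\Lambda_k$ has basis $u_j$, $j\in\Z/N_k\Z$, with
\[
 au_j=u_{1-j},\qquad bu_j=cu_j=-u_{-j},\qquad du_j=u_j.
\]
Thus $\gamma u_0=\pm u_{h(\gamma)}$.

If $W$ is a module and $X$ is one of the sets $X_k$ or $Y_k$, let $X[W]$
be the module of functions $\phi:X\to W$ with
\[
 (\gamma\phi)(z)=\gamma|_z\,\phi(z\gamma).
\]
Write $w[z]$ for the function with value $w$ at $z$ and $0$ elsewhere.
Then
\begin{equation}\label{eq:induced}
 \gamma\bigl(w[z\gamma]\bigr)=(\gamma|_z\,w)[z].
\end{equation}
Also $Y_k[X_k[W]]=Y_{k+1}[W]$. Define
\[
 M_k=\Lambda_k\times X_k[\Lambda_{k+1}]\times
      X_k[X_{k+1}[\Lambda_{k+2}]]\times\cdots,
 \qquad M=M_0.
\]
We have
\begin{equation}\label{eq:splitting}
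 M_k=\Lambda_k\oplus X_k[M_{k+1}],\qquad
 M=\bigoplus_{j<k}Y_j[\Lambda_j]\ \oplus\ Y_k[M_k],
\end{equation}
and we regard all these summands as submodules.

The two {\it switches} $m_b^k,m_c^k\in M_k$ are determined by the
recursion
\begin{equation}\label{eq:switches}
 m_b^k=u_0+m_b^{k+1}[1],\qquad m_c^k=u_0+m_c^{k+1}[3].
\end{equation}
The letter $b$ fixes the point $1$ with trivial section, and $c$ fixes
the point $3$ with trivial section. Both send $u_0$ to $-u_0$. Hence
\begin{equation}\label{eq:cancel}
 \gamma m_v^k-\gamma v\,m_v^k=2\gamma u_0=\pm u_{h(\gamma)}
 \qquad(\gamma\in\Gamma,\ v\in\{b,c\}).
\end{equation}
This is the cancellation at later scales mentioned in the introduction.

\subsection{Switch--walk--switch word metric}
Let $U_k\subset M_k$ be the span of $m_b^k$ and $m_c^k$. Let $G_k$ be the
group of affine transformations of $M_k$ generated by $\Gamma$ and the
translations by $U_k$. We write $(m,\gamma)$ for the map
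$x\mapsto m+\gamma x$, and identify vectors with translations. Our group
and generating set are
\[
 G=G_0,\qquad S=\{usu':u,u'\in U_0,\ s\in\Sigma\}.
\]
The set $S$ is finite and symmetric.

For a walk $\theta=(\gamma_0,\dots,\gamma_n)$, put
\[
 E(\theta)=\gamma_0U_0+\dots+\gamma_nU_0\subset M.
\]
Translations by $E(\theta)$ belong to $G$. Multiplying out a product of
$n\ge1$ elements of $S$ gives
\begin{equation}\label{eq:ball}
 B(n)=\bigl\{(m,\gamma_n):\theta=(\gamma_0,\dots,\gamma_n)
 \text{ a walk},\ \gamma_0=1,\ m\in E(\theta)\bigr\}.
\end{equation}

\section{Ball growth}\label{sec:growth}

\subsection{Contraction}
An element $g=(m,\gamma)\in G_k$ acts on the two summands of $M_k$ in
\eqref{eq:splitting} separately. On the second one it acts by
\[
 (g\phi)(z)=g|_z\bigl(\phi(zg)\bigr),
 \qquad\text{where }zg=z\gamma,\quad g|_z=(m(z),\gamma|_z).
\]
These sections satisfy \eqref{eq:cocycle} and lie in $G_{k+1}$.

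Consider the subgroups $A_k=\langle a,U_k\rangle$ and
$B_k=\langle V,U_k\rangle$ of $G_k$. Their orders are at most
$2\cdot3^4$ and $4\cdot3^8$. Let $\|g\|$ be the word length on $G_k$ with
respect to $A_k\cup B_k$. On $G$ we have $\|g\|\le|g|$.

\begin{lemma}[Contraction]\label{lem:contraction}
For every $g\in G_k$,
\[
 \sum_{z\in X_k}\|g|_z\|\le\tfrac23(\|g\|+1)+|X_k|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:switches}, the vectors in $U_k+aU_k$ and in
$\sum_{v\in V}vU_k$ have values in $U_{k+1}$ at every point of $X_k$.
Hence the section at $z$ of an element of $A_k$ lies in $A_{k+1}$, and
it lies in $U_{k+1}$ unless $z=r_k$. The section of an element of $B_k$
lies in $B_{k+1}$, and it lies in $U_{k+1}$ unless $z=0$.

Write $g=g_1\cdots g_n$, where $n=\|g\|$ and the factors come alternately
from $A_k$ and $B_k$. The trajectory $z,zg_1,zg_1g_2,\dots$ moves by at
most one at each step. Let $t_z$ be the number of its {\it passages},
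that is, of times at which it reaches one end of $X_k$ having last
visited the other end. Since $U_{k+1}\subset A_{k+1}\cap B_{k+1}$, we can
group the factors in \eqref{eq:cocycle} to obtain
\[
 \|g|_z\|\le t_z+1.
\]

Every passage crosses each of the pairs $\{1,2\}$, $\{3,4\}$, and
$\{5,6\}$. A factor from $A_k$ moves no point across them. The three
pairs have different labels, so a factor from $B_k$ interchanges at most
two of them, and produces at most four crossings. There are at most
$(n+1)/2$ such factors. Therefore $3\sum_zt_z\le2(n+1)$.
\end{proof}

\begin{lemma}[Ball growth bound]\label{lem:growth}
There is a constant $C$ such that $\log|B(n)|\le Cn^{0.96}$ for all
$n\ge1$.
\end{lemma}

\begin{proof}
Let $g\in B(n)$, and put $R_k=\sum_{\xi\in Y_k}\|g|_\xi\|$, where the
sections are iterated as before. Lemma~\ref{lem:contraction} gives
$R_{k+1}\le\frac23(R_k+P_k)+P_{k+1}$. Since $P_{k+1}\ge11P_k$, induction
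yields
\[
 R_k\le(2/3)^kn+2P_k.
\]

Fix $k\ge1$. By \eqref{eq:splitting}, the element $g$ is determined by
three pieces of data. The first is its action on
$\bigoplus_{j<k}Y_j[\Lambda_j]$. This space has dimension
$\sum_{j<k}P_jN_j\le P_k$, and the linear part of $g$ is a signed
permutation of its basis. So there are at most $6^{P_k}P_k!$
possibilities. The second is a permutation of $Y_k$. The third is the
list of sections $g|_\xi$. With separators, it is a string of length at
most $R_k+P_k$ in an alphabet of bounded size. Hence
\[
 \log|B(n)|\le C_1\bigl((2/3)^kn+P_k\log P_k\bigr),
\]
with $C_1$ independent of $k$ and $n$.

By \eqref{eq:P}, $P_k\log P_k\le C_2\,2700^k$. Take the least $k\ge1$
with $n\le4050^k$. Then $(2/3)^kn\le2700^k\le2700\,n^\beta$, where
$\beta=\log2700/\log4050<0.96$.
\end{proof}

\subsection{Torsion}

\begin{lemma}\label{lem:torsion}
The group $G$ is a residually finite torsion group.
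\end{lemma}

\begin{proof}
Since $M$ is a product of finite modules, $G$ embeds in a product of
finite affine groups. Since $M$ has exponent $3$, it remains to show that
every $\gamma\in\Gamma$ acts with finite order on every $M_k$.

We use induction on the least number $n$ of letters $a$ in a conjugate
of $\gamma$. The claim is clear if $\gamma$ is conjugate into
$\langle a\rangle$ or $V$. Otherwise we may assume that
$\gamma=av_1\cdots av_n$ with $n\ge1$ and $v_i\in V\setminus\{1\}$.

Let $z\in X_k$ have least period $t$ under $\gamma$. Its closed
trajectory under the word $\gamma^t$ consists of the trajectories of $t$
distinct points under $\gamma$. By the count of crossings in
Lemma~\ref{lem:contraction}, it makes at most $4n/3$ passages, counted
cyclically. Thus $\gamma^t|_z$ either lies in $\langle a\rangle$ or $V$,
or is conjugate to a word with at most $2n/3$ letters $a$. In both cases
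it has finite order on $M_{k+1}$. Hence a power of $\gamma$ acts trivially
on $X_k[M_{k+1}]$. The remaining summand $\Lambda_k$ is finite.
\end{proof}

\section{The layers}\label{sec:layers}

\subsection{Free lamps}
We show that a walk can set, one at a time, all the lamps that it passes
at any scale.

\begin{lemma}\label{lem:turn}
If the height $j$ lies strictly between the heights of the endpoints of
a walk, then the walk has consecutive vertices $\delta,\delta v$ with
$h(\delta)=j$ and $v\in\{b,c\}$.
\end{lemma}

\begin{proof}
After reversing the walk if necessary, we find a run of vertices of
height $j$ that is entered from height $j-1$ and left to height $j+1$.
By \eqref{eq:rules}, $\sigma=-1$ at its first vertex and $\sigma=1$ at
its last. The steps within the run lie in $V$, so one of them is $b$
or $c$.
\end{proof}

\begin{lemma}[Passing to the next scale]\label{lem:corridor}
Let $\delta_0,\dots,\delta_n$ be a walk, let $z\in X_k$, and suppose that
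$\delta$ separates $\delta_0|_z$ from $\delta_n|_z$. Then
\[
 (\delta m_v^{k+1})[z]\in\sum_{0<i<n}\delta_iU_k
 \qquad(v\in\{b,c\}).
\]
\end{lemma}

\begin{proof}
Denote the sum by $E$, and put $z_i=z\delta_i$. The walk $\delta_i|_z$
passes from one side of $\delta$ to the other. So there are
$0<p\le q<n$ such that $\delta_i|_z=\delta$ for $p\le i\le q$, while
$\delta_{p-1}|_z$ and $\delta_{q+1}|_z$ lie on different sides. The section
can change by $a$ only at the point $r_k$, and by a nontrivial element of
$V$ only at the point $0$. After reversing the walk if necessary, we
therefore have $z_p=0$ and $z_q=r_k$.

We first prove that $\Lambda_k\subset E$. Let $q'$ be the first index
after $p$ with $z_{q'}=r_k$, and let $p'$ be the last index before $q'$
with $z_{p'}=5$. Between $p'$ and $q'$, the point $z_i$ stays in the
corridor, and the letter $a$ is never applied at $5$ or at $r_k$. All
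labels in the corridor are $d$. Hence the pair
\[
 \bigl(\lceil z_i/2\rceil,\ (-1)^{z_i}\bigr)
\]
follows the rules \eqref{eq:rules} on this interval, as does
$(h(\delta_i),\sigma(\delta_i))$. It follows that
\[
 |h(\delta_{q'})-h(\delta_{p'})|=r_k/2-3=N_k+1.
\]
There are $N_k$ consecutive integers $j$ strictly between these two
heights. For each of them, Lemma~\ref{lem:turn} and \eqref{eq:cancel}
give $u_j\in E$. Thus $\Lambda_k\subset E$.

Now choose $i\in[p,q]$ with $z_i=1$. By \eqref{eq:induced} and
\eqref{eq:switches},
\[
 \delta_im_b^k=\delta_iu_0+(\delta m_b^{k+1})[z].
\]
The left side and the first term on the right lie in $E$, so the last
term does too. An index with $z_i=3$ gives the result for $v=c$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $\theta=(\gamma_0,\dots,\gamma_n)$ be a walk and let $\xi\in Y_k$.
Let $\alpha$ and $\beta$ be the minimum and the maximum of the heights
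$h(\gamma_i|_\xi)$. Consider the basis vectors $u_j[\xi]$ of
$Y_k[\Lambda_k]\subset M$.
\begin{enumerate}
\item[\rm(a)] If $\alpha<j<\beta$, then $u_j[\xi]\in E(\theta)$.
\item[\rm(b)] If $j$ is not congruent modulo $N_k$ to an integer in
$[\alpha,\beta]$, then $u_j[\xi]$ has coefficient $0$ in every element
of $E(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that, for all $k$ and $\xi\in Y_k$,
\begin{equation}\label{eq:claim}
 (\delta m_v^k)[\xi]\in E(\theta)\quad(v\in\{b,c\})
 \quad\text{if $\delta$ separates two of the }\gamma_i|_\xi .
\end{equation}
For $k=0$ this holds because $\delta$ is then a vertex of $\theta$.
Assume it for $k$, and suppose that $\delta$ separates
$\gamma_i|_{(\xi,z)}$ from $\gamma_{i'}|_{(\xi,z)}$. Let
$\delta_0,\dots,\delta_l$ be the reduced walk from $\gamma_i|_\xi$ to
$\gamma_{i'}|_\xi$. Its interior vertices separate its endpoints. By the
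induction hypothesis, $w[\xi]\in E(\theta)$ for every
$w\in\sum_{0<s<l}\delta_sU_k$. By Lemma~\ref{lem:corridor}, we may take
$w=(\delta m_v^{k+1})[z]$. This proves \eqref{eq:claim} for $k+1$.

For (a), take the reduced walk from a section $\gamma_i|_\xi$ of height
$\alpha$ to one of height $\beta$. Lemma~\ref{lem:turn} gives vertices
$\delta,\delta v$ on it, of height $j$, with $v\in\{b,c\}$. They are
interior vertices, so \eqref{eq:claim} applies to both. Now
\eqref{eq:cancel} gives $u_j[\xi]\in E(\theta)$.

For (b), note that the component of $m_v^0$ in $Y_k[\Lambda_k]$ is
$u_0[\eta]$ for a single point $\eta$. By \eqref{eq:induced}, the
corresponding component of $\gamma_im_v^0$ has value $0$ or
$\pm u_{h(\gamma_i|_\xi)}$ at $\xi$.
\end{proof}

\subsection{Detours}
Lamps that a walk does not pass can be reached at a controlled cost.

\begin{lemma}[Cost of a detour]\label{lem:detour}
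Let $\theta$ be a walk, let $\xi\in Y_k$, and let $j=h(\gamma|_\xi)$ for
a vertex $\gamma$ of $\theta$. For every integer $R\ge1$, there is a walk
$\theta'$ with the same endpoints and at most $8RP_k$ more steps such that
\[
 E(\theta)\subset E(\theta'),\qquad
 u_{j'}[\xi]\in E(\theta')\quad\text{whenever }|j'-j|<R.
\]
\end{lemma}

\begin{proof}
Put $\eta_a=(r_0,\dots,r_{k-1})$, and put $\eta_v=(0,\dots,0)$ for
$v\in V$. Then $\eta_ss=\eta_s$ and $s|_{\eta_s}=s$ for $s\in\Sigma$.

Join $\eta\in Y_k$ to $\eta s$ whenever $s\in\Sigma$ and $s|_\eta=1$.
This graph is connected, by induction on $k$. Indeed, each subset
$Y_k\times\{z\}$ of $Y_{k+1}$ is connected by the induction hypothesis.
If $z<r_k$ and $s\in\Sigma$ satisfies $zs=z+1$, then $(\eta_s,z)$ is
joined to $(\eta_s,z+1)$.

So any point of $Y_k$ can be moved to $\eta_s$, with trivial section, by
fewer than $P_k$ letters. Applying $s$ then produces the section $s$.
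Hence there are words $w_1,w_2$ of at most $2RP_k$ letters whose sections
at $\xi\gamma$ are $(ab)^R$ and $(ba)^R$. By \eqref{eq:cocycle} and
\eqref{eq:rules}, the heights of $(\gamma w_1)|_\xi$ and
$(\gamma w_2)|_\xi$ are $j+R$ and $j-R$, in some order.

Insert the word $w_1w_1^{-1}w_2w_2^{-1}$ into $\theta$ at the vertex
$\gamma$, and apply Proposition~\ref{prop:free}(a).
\end{proof}

In particular, every translation $u_j[\xi]$ belongs to $G$.

\subsection{The subgroups $K_i$}
Fix $k\in\mathcal K$ and $\xi\in Y_k$. Put
\[
 J=3^{5k},\qquad w=15k,
\]
so that $N_k=Jw$ by \eqref{eq:N}. Divide $\Z/N_k\Z$ into $J$ {\it windows}
$I_1,\dots,I_J$, each consisting of $w$ consecutive residues. Define
\[
 K_i=\operatorname{span}\{u_j[\xi]:j\in I_i\}\subset G.
\]
Each $K_i$ is a subgroup of order $q=3^w=J^3$.

\begin{proposition}\label{prop:layers}
The subgroups $K_1,\dots,K_J$ satisfy the hypotheses of
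Lemma~\ref{lem:mechanism} with $\kappa=9wP_k$ and $\kappa'=9JwP_k$.
\end{proposition}

\begin{proof}
For each $g\in G$, use \eqref{eq:ball} to choose a walk
$\theta=(\gamma_0,\dots,\gamma_n)$ with
\[
 \gamma_0=1,\qquad n=\max\{|g|,1\},\qquad g=(m,\gamma_n),\qquad m\in E(\theta).
\]
Let $\alpha\le0\le\beta$ be as in Proposition~\ref{prop:free}. For
$t\in K_i$, we have $tg=(t+m,\gamma_n)$.

Call $(g,i)$ free if every residue in $I_i$ has a representative strictly
between $\alpha$ and $\beta$. Then $n\ge2$, so $n=|g|$. By
Proposition~\ref{prop:free}(a), $K_i\subset E(\theta)$. Hence
\eqref{eq:ball} gives $K_ig\subset B(|g|)$, which is (i).

Call $(g,i)$ empty if no residue in $I_i$ has a representative in
$[\alpha,\beta]$. By Proposition~\ref{prop:free}(b), the coefficients of
$u_j[\xi]$ in $m$ then vanish for all $j\in I_i$. Only one element of the
coset $K_ig$ has this property. Lemma~\ref{lem:detour}, with $j=0$ and
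$R=N_k$, gives
\[
 |tg|\le n+8N_kP_k\le|g|+\kappa'\qquad(t\in K_i).
\]
This is (iii).

In the remaining case, some lift of $I_i$ to an interval of $w$ integers
meets $[\alpha,\beta]$ without lying strictly between $\alpha$ and
$\beta$. This lift contains $\alpha$ or $\beta$. For a given $g$, that
happens for at most two windows. Lemma~\ref{lem:detour}, with
$j\in\{\alpha,\beta\}$ and $R=w$, gives
\[
 |tg|\le n+8wP_k\le|g|+\kappa\qquad(t\in K_i).
\]
This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
For $k\in\mathcal K$, let $\mu_k$ be the measure given by
Lemma~\ref{lem:mechanism} and Proposition~\ref{prop:layers}. Since
$q=J^3$, we have $\|\mu_k\|_2\le J^{-3/2}\to0$ and
\[
 L(\mu_k)\le18(\sqrt2+1)\frac{wP_k}{\sqrt J}
 \le660\,k\,\frac{11^{k+o(k)}}{243^{k/2}}.
\]
Here we used \eqref{eq:P}. As $11^2<243$, the right side tends to $0$.

By Lemma~\ref{lem:growth}, $G$ is amenable, so $\|\lambda(\mu_k)\|=1$.
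Thus $\lambda(\mu_k)\in\mathcal B$ for large $k$. A norm limit of a
subsequence would have norm $1$, and would annihilate the indicator of
the identity. This is impossible, because that vector is separating for
$C_r^*(G)$. Hence $\mathcal B$ is not totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Lemmas~\ref{lem:growth} and~\ref{lem:torsion} give the growth bound,
residual finiteness, and torsion. The subgroups $K_i$ have unbounded
orders, so $G$ is infinite. An infinite finitely generated torsion group
is not virtually nilpotent. By Gromov's theorem~\cite{Gromov}, the growth
of $G$ is therefore not polynomial, and so it is intermediate.

The measures above satisfy
\[
 \varepsilon(\lambda(\mu_k))-\tau(\lambda(\mu_k))=1-\mu_k(1)\longrightarrow1,
 \qquad L(\mu_k)\longrightarrow0.
\]
Hence $\rho(\tau,\varepsilon)=\infty$. The states
$(1-s)\tau+s\varepsilon$ converge weak-$*$ to $\tau$ as $s\downarrow0$,
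but all of them are at infinite distance from $\tau$. So $L$ is not a
Lip-norm.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Other groups}
Let $H$ be a group with a finite symmetric generating set $S_H$. Equip
$G\times H$ with the generating set $S\cup S_H$, so that word lengths add.
The measures $\mu_k$ are supported on $G$, and their seminorms do not
change. If $H$ has subexponential growth, then so does $G\times H$. Thus
every finitely generated group of subexponential growth is a direct factor
of a group of intermediate growth with a word length of infinite Connes
diameter.

The exponent $0.96$ has not been optimized. We do not know the least
growth at which the Lip-norm property can fail. In particular, our
argument does not decide the case of the first Grigorchuk group.

\subsection{Role of the metric}
Let $\Phi$ be a nondecreasing subadditive function on the nonnegative
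integers, with $\Phi(0)=0$ and $\Phi(1)=1$. The inequalities in
Lemma~\ref{lem:mechanism} remain true, with the same integers $\kappa$ and
$\kappa'$, when $|g|$ is replaced by $\Phi(|g|)$. So the diameter is
infinite and compactness fails for this length function as well. The
choice $\Phi(n)=\lceil n/r\rceil$ gives the word length of $S^r$.
Consequently, every finite generating set of $G$ is contained in one for
which both theorems hold.

For an arbitrary generating set, using a switch may lengthen a word, and
we have no replacement for type (i). We do not know whether $L$ is a
Lip-norm for some other word length on $G$, or whether there is a group
of intermediate growth on which it fails for every word length.

\end{document}
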